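# The bigger they are - Quantum contraction of a giant graviton universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed universe on an AdS giant graviton has been argued to be unstable, on the basis of an overlap between two gauge theory states. We follow the excited brane in real time with the complete non-planar one-loop dilatation operator. The proposed decay channel never acquires more than probability $O(1/N)$. The universe is nevertheless unstable: in a time of order $N$ it loses a finite fraction of its angular momentum. We prove this for the string $Y^2$ at every $p/N>0$, and for every $Y^J$ with $J\ge3$ on giants above an explicit size. We also compute the rate of contraction.

---

Gauge/gravity duality [1] turns questions about the fate of a quantum D-brane into questions about a Hamiltonian, and cosmology supplies a natural one. The AdS giant graviton [2] with angular momentum $p$ carries a closed static universe of radius $a=R\sqrt{p/N}$ [3]. Hamilton and Murugan [4] found this universe classically stable against homogeneous perturbations, and argued that quantum effects destabilize it. In this letter we show (a) that their amplitude does not give a decay rate, and (b) that the universe does contract, by another mechanism and by a macroscopic amount.

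The argument of [4] uses two normalized states of the $U(N)$ theory [5,6],
$$
|{\rm i}\rangle\propto\chi^{(1)}_{(p+1),(p)}(Z,Y^J)=\sum_{k=0}^p h_{p-k}(Z)\,{\rm Tr}(Z^kY^J),\qquad |{\rm f}\rangle\propto h_p(Z)\,{\rm Tr}\,Y^J, \tag{1}
$$
where $h_p$ is the one-row Schur polynomial. They describe a giant with an open string and a giant with a graviton. The quantity $|\langle{\rm f}|{\rm i}\rangle|^2\simeq J(1+p/N)/p$ was read there as a rate.

The other mechanism is due to Berenstein, Correa and Vázquez [7]. They found continuous bands in the spin chain of a string on a sphere giant, and proposed that a growing string drains the brane. Evidence for AdS giants followed in [8,9]. The ends of the string are magnons stretched between the brane and the vacuum eigenvalue droplet, and they spoil integrability [10]. These analyses contract the string planarly. They therefore stop at lengths of order $\sqrt N$, before the radius has changed appreciably. The non-planar solutions of [11] assume instead that all magnons end on well separated giants. To our knowledge, the instability has not been followed far enough to show that the brane shrinks.

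Our results are as follows. Fix $J\ge2$ and $\alpha>0$, and put $p=\lfloor\alpha N\rfloor$ and $\xi=\sqrt{1+\alpha}$. Write the one-loop dilatation operator as $(g_{YM}^2N/8\pi^2)H$, and evolve $|{\rm i}\rangle$ with $e^{-iHt}$. Let $n$ count the $Z$ quanta that have left the giant. Throughout, $N$ is large and constants $C$ are independent of $N$ and $t$. First, for every $J$ and $\alpha$,
$$
\sup_t|\langle{\rm f}|e^{-iHt}|{\rm i}\rangle|^2\le C/N. \tag{2}
$$
Second, suppose that $J=2$ or that
$$
\xi>9+\sqrt{64+8J}. \tag{3}
$$
Then there is an $N$-independent $\gamma>0$ such that
$$
\langle n\rangle_t\ge\gamma t-C(1+t^2/N)\qquad\text{for all }t\ge0. \tag{4}
$$
At $t=\gamma N/2C$ this is a finite fraction of $p$. Third, let $\Gamma_-$ and $\Gamma_+$ be the lower and upper limits of $\langle n\rangle_t/t$ as $t\to\infty$ with $t/N\to0$. For $J=2$ and $\xi>3$,
$$
\Gamma_\pm=\frac2\pi\left[2\xi(\xi^2+1)-(\xi^2-1)^2\ln\frac{\xi+1}{\xi-1}\right], \tag{5}
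$$
and for every fixed $J$,
$$
\lim_{\xi\to\infty}\Gamma_\pm/\xi=\frac{32}{3\pi}. \tag{6}
$$

The proof uses the positive commutator method of Putnam and Kato [12]. We construct an averaged version of the current $\dot n$ that cannot decrease faster than $O(1/N)$, even with all non-planar terms included.

We begin by writing $H$ exactly. A state with $J$ magnons $Y$ has the form ${\rm Tr}[M(Z)Y^{\otimes J}]$. Here $M$ is a polynomial with values in ${\rm Mat}_N^{\otimes J}$, covariant under conjugation. Up to a constant, the free-field inner product is Hilbert–Schmidt on the values, with $Z_{kl}^\dagger=\partial_{kl}\equiv\partial/\partial Z_{kl}$. Physical tensors are symmetric in the $J$ factors. Since $H$ preserves this symmetry, we may allow all tensors.

The $j$-th factor has a left index $j^+$ and a right index $j^-$. Call these *slots*, and let $\bar s$ be the other slot of the magnon containing $s$. Put $\epsilon=N^{-1/2}$, and let $A_s^\dagger$ multiply slot $s$ by $\epsilon Z$. In terms of matrix units, $A_s^\dagger=\epsilon\sum Z_{kl}E^{(s)}_{kl}$ for a left slot, with $E^{(s)}_{lk}$ for a right slot. The dilatation operator [13], $H=-N^{-1}:\!{\rm Tr}[Z,Y][\partial_Z,\partial_Y]\!:$, acts on one magnon at a time and becomes
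$$
H=\sum_{j=1}^J(A_{j^+}-A_{j^-})^\dagger(A_{j^+}-A_{j^-})=\sum_sA_s^\dagger(A_s-A_{\bar s}). \tag{7}
$$

A *link* $e=\{s,u\}$ consists of one left and one right slot. Let $P_e$ project its two indices onto the Kronecker delta. Direct computation gives $[A_s,A_u^\dagger]=P_e$. For distinct slots of the same type the commutator is $\sigma_{ss'}/N$, where $\sigma_{ss'}$ exchanges them. For a left slot,
$$
N[A_s,A_s^\dagger]=N+\sum_{kl}E_{kl}^{(s)}\sum_i(Z_{il}\partial_{ik}-Z_{ki}\partial_{li}).
$$
The inner sum generates conjugation of $Z$, so covariance transfers it to the slots. This gives $[A_s,A_s^\dagger]=\sum_{e\ni s}P_e-N^{-1}\sum_{s'}\sigma_{ss'}$, summed over the other slots $s'$ of the same type. Right slots behave in the same way. Hence, for all $s,s'$,
$$
[A_s,A_{s'}]=0,\qquad[A_s,A_{s'}^\dagger]=\sum_{e\ni s,s'}P_e+O(1/N). \tag{8}
$$
For $e=\{s,u\}$, contracting indices gives
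$$
A_sP_e=A_uP_e,\qquad P_eA_s=P_eA_u,\qquad P_eA_s^\dagger A_sP_e=\frac{\deg_Z}{N^2}P_e. \tag{9}
$$
In particular $A_sP_e=O(\epsilon)$. Also $\|P_eP_{e'}\|=1/N$ when two links share exactly one slot. Finally, covariance under the conjugation generated by $Z$ itself gives
$$
\sum_j(A_{j^+}-A_{j^-})=0. \tag{10}
$$

To locate the brane, decompose the polynomials in $Z$ as $\bigoplus_r\mathcal V_r\otimes\mathcal V_r^*$, over Young diagrams $r$. The giant is the first row [5], so $a^2=R^2r_1/N$ and $n=|r|-r_1$. Put $X_s=A_sA_s^\dagger$. Then $N(X_s-1)$ is the split Casimir on $\mathcal V_r\otimes\mathbb C^N$, and equals $r_i-i+1$ on the component with a box added to row $i$. The intertwiner $A_s^\dagger$ sends this component to polynomials with the enlarged diagram.

Let $g_s$ project onto $i=1$, meaning that slot $s$ is on the giant, and let $\bar g_s=1-g_s$. Then $b_s=g_sA_s$ removes a box from the first row, and $c_s=\bar g_sA_s$ removes one from the other rows. They satisfy
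$$
b_sb_s^\dagger=xg_s,\qquad x\equiv1+r_1/N,\qquad c_sc_s^\dagger=X_s\bar g_s\le1+n/N. \tag{11}
$$
Since $P_e$ preserves $r$, (9) implies $b_sP_e=b_uP_e$.

Fix a small $\kappa<\alpha/2$. Operator estimates will refer to the region $n\le\kappa N+O(1)$, $|r|=p+O(1)$, where $x$ is an isolated eigenvalue of $X_s$. We write $\approx$ for equality up to $O(1/N)$ in norm. Numerical coefficients in norm bounds are quoted with $x=\xi^2$ and $\|c_s\|\le1$; the true coefficients differ by $O(\kappa)+o(1)$. All our conditions on them are strict inequalities, and we take $\kappa$ small enough to preserve these. In computing $\Gamma_\pm$ we send $\kappa\to0$ after $N\to\infty$.

We shall repeatedly use one standard bound [14]. If the spectra of Hermitian operators $B,B'$ are a distance $d$ apart, then
$$
\|Q\|\le\frac{\pi}{2d}\|BQ-QB'\|. \tag{12}
$$

To reach $t\sim N$ we must keep the terms of order $\epsilon$ in $H$, so we now identify them. By (8),
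$$
[X_s,A_{s'}]\approx-\sum_{e\ni s,s'}A_sP_e, \tag{13}
$$
with equality when $\{s,s'\}$ is a link. For a link, (9) then gives $[X_s,X_u]=A_uP_eA_s^\dagger-A_sP_eA_u^\dagger=0$. For slots of equal type, $[X_s,X_{s'}]\approx0$. By (12), all the $g_s$ commute up to $O(1/N)$.

To that accuracy the states split into *sectors*, labelled by the set $\Sigma$ of slots on the giant. Their projectors $g_\Sigma$ are the Hermitian parts of $\prod_{s\in\Sigma}g_s\prod_{s\notin\Sigma}\bar g_s$.

For $e=\{s,u\}$, equations (8) and (9) give
$$
X_sP_e=A_sA_u^\dagger P_e=(1+A_u^\dagger A_u)P_e\approx X_uP_e.
$$
The operator $X_s-X_u$ has a bounded inverse where $g_s\ne g_u$. Therefore
$$
(X_s-1)P_e=O(\epsilon),\qquad g_sP_e=O(\epsilon),\qquad g_sP_e\approx g_uP_e. \tag{14}
$$

Now sandwich (13) as $\bar g_s(\cdots)g_s$. The right side is a product of two $O(\epsilon)$ factors, so (12) gives $\bar g_sA_{s'}g_s\approx0$. For the opposite sandwich, define $D_e=-(x-1)^{-1}b_sP_e=O(\epsilon)$. By (14), $D_eg_s\approx0$ and $[X_s,D_e]\approx-b_sP_e$. Applying (12) to $g_sA_{s'}\bar g_s-\sum_{e\ni s,s'}D_e\bar g_s$, we find
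$$
[g_s,A_{s'}]\approx\sum_{e\ni s,s'}D_e. \tag{15}
$$
Up to $O(1/N)$, $D_e$ takes both slots of $e$ from off the giant to on it. It leaves the other slots alone, by (15) and $P_{e'}P_e\approx0$.

It follows that
$$
\hat A_s=A_s-\sum_{e\ni s}D_e,\qquad\hat P_e=\bar g_sP_e\bar g_s
$$
are diagonal in the sectors up to $O(1/N)$. The differences $A_s-\hat A_s$ and $P_e-\hat P_e$ are off-diagonal and $O(\epsilon)$. In the diagonal part of a product, terms linear in these differences drop out and the rest are $O(1/N)$. So every polynomial relation among $A,A^\dagger,P$ holds for the hatted operators up to $O(1/N)$.

Write $\hat A_s=\beta_s+c_s$ with $\beta_s=g_s\hat A_s$. Multiplying the hatted form of (8) by projectors gives
$$
[c_s,c_{s'}]\approx0,\qquad[c_s,c_{s'}^\dagger]\approx\sum_{e\ni s,s'}\hat P_e,\qquad\beta_s^\dagger\beta_s\approx xg_s. \tag{16}
$$
To the same accuracy, each $\beta_s$ commutes with all of $\hat A,\hat A^\dagger,\hat P$, and $\hat P_e$ commutes with the operators of slots outside $e$.

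We also need to know that a left and a right slot on the giant see the same eigenvalue. Multiply the exact relation $[X_s,A_u]=-A_sP_e$ by $g_sg_u$ on the left and by $g_s$ on the right. Since $b_u$ lowers $x$ by $1/N$, this gives $g_sb_ug_s=Nb_sP_eg_s$. Subtracting the same equation with $s\leftrightarrow u$ leaves $N(b_sP_e)P_e(g_s-g_u)$, which is $O(\epsilon)$ by (14). Thus
$$
(\beta_s-\beta_u)g_sg_u=O(\epsilon). \tag{17}
$$

The Hamiltonian now takes the form
$$
H\approx\hat H+W+W^\dagger,\qquad W=\sum_e(\hat A_s+\hat A_u-\zeta_e)^\dagger D_e,\qquad\zeta_e=\hat A_{\bar s}+\hat A_{\bar u}, \tag{18}
$$
where $\hat H$ is (7) with hats. Links with $u=\bar s$ do not contribute to $W$.

Energy conservation restricts the sectors that can be visited. Call a magnon *stretched* if exactly one of its slots is in $\Sigma$, and let $\nu$ count such magnons. A stretched magnon contributes between $(\xi-1)^2$ and $(\xi+1)^2$ to $\hat H$. A magnon off the giant contributes at most $4$, and one wholly on it contributes $O(1/N)$, by (17). The energies in a sector therefore lie in
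$$
I_\nu=\big[\nu(\xi-1)^2,\ \nu(\xi+1)^2+4(J-\nu)\big]. \tag{19}
$$

Call $\Sigma$ *balanced* if it has equally many left and right slots. Then $\nu$ is even, and $W$ preserves balance. Take a smooth function $0\le\chi\le1$ that equals one near zero and vanishes beyond $\kappa$, and put
$$
\Theta=\chi(n/N)\sum_{\Sigma\ \rm balanced}g_\Sigma.
$$
Since $H$ is bounded uniformly in $N$ and changes $n$ by at most one,
$$
[H,\Theta]=O(1/N) \tag{20}
$$
on the whole space of degree $p$.

Let $\Pi_\nu$ be the sum of the balanced $g_\Sigma$ with given $\nu$, and let $\Pi=\Pi_2$. Apply (12) to $\Pi_\nu\Theta H=\hat H\Pi_\nu\Theta+O(\epsilon)$. This has two consequences. First, a vector $\Pi\Theta\phi$ has only an $O(\epsilon)\|\phi\|$ component with energy outside a fixed neighbourhood of $I_2$. Second, let $I$ be an interval at positive distance from $I_0,I_4,I_6,\dots$, and let $\mathcal E$ be its spectral subspace for $H$. Then
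$$
\|(1-\Pi)\Theta\psi\|\le C\epsilon\|\psi\|,\qquad\psi\in\mathcal E. \tag{21}
$$

We can now settle the decay channel of [4]. Let $\omega$ be the product of Kronecker deltas on the links $\{j^-,(j+1)^+\}$, with $j$ taken modulo $J$. The states $|{\rm f}\rangle$ and $|{\rm i}\rangle$ are the symmetrizations of $h_p\omega$ and of $\iota=A_{1^+}h_{p+1}\omega$. All coefficients are nonnegative, so symmetrization changes norms by bounded factors only.

Every slot of $\omega$ is contracted, so (9) gives $H|{\rm f}\rangle=O(\epsilon)$. In $\iota$ we have $n=0$, the slots $1^+$ and $J^-$ are on the giant, and all other slots are contracted. By (14), $|{\rm i}\rangle=\Pi\Theta|{\rm i}\rangle+O(\epsilon)$. Hence, up to $O(\epsilon)$, the state $|{\rm f}\rangle$ has energy below $(\xi-1)^2$ and $|{\rm i}\rangle$ has energy above it. This proves (2).

We turn to the flow of angular momentum. The part of (7) that raises $n$ is $-T$, where $T=\sum_sc_s^\dagger b_{\bar s}$. So $\dot n=i(T-T^\dagger)$. Define
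$$
S=\sum_sc_s^\dagger\beta_{\bar s}=T+O(\epsilon),\qquad V=i\Theta(S-S^\dagger)\Theta,\qquad\bar V(t)=\frac1t\int_0^t\langle V\rangle_{t'}\,dt'.
$$
Take the initial vector $\varphi(H)|{\rm i}\rangle$, with $\varphi$ smooth. By (20), $\|(1-\Theta)\psi(t)\|=O(\epsilon+t/N)$, and so
$$
\langle n\rangle_t-\langle n\rangle_0=t\bar V(t)+O(\epsilon t+t^2/N). \tag{22}
$$
Note that $\epsilon t\le1+t^2/N$. From here on, $V$ is compressed to $\mathcal E$.

The current changes only when a stretched magnon touches another magnon. Indeed, (16) gives $[c_s,\hat H]\approx\sum_{e\ni s}\hat P_e(2c_s-\zeta_e)$, and therefore
$$
[\hat H,S^\dagger]\approx\sum_e\eta_e^\dagger\hat P_e(\zeta_e-2c_s),\qquad\eta_e=\beta_{\bar s}+\beta_{\bar u}. \tag{23}
$$
Accordingly, call $(\Sigma,e)$ a *contact* if $\Sigma$ is balanced with $\nu=2$, the link $e=\{s,u\}$ is disjoint from $\Sigma$, and $m=|\Sigma\cap\{\bar s,\bar u\}|\ge1$. For each contact put
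$$
\psi^0=\hat P_eg_\Sigma\Theta\psi,\qquad\psi^1=\hat P_ec_sg_\Sigma\Theta\psi.
$$
In the planar limit these are the amplitudes for no $Z$, and for one $Z$, between the two magnons. Let $\sum'$ run over contacts, and put $\mathcal N(\psi)^2=\sum'(\|\psi^0\|^2+\|\psi^1\|^2)$. For $\psi\in\mathcal E$ we claim that
$$
\langle\psi,i[H,V]\psi\rangle=2\,{\rm Re}\sum{}'\langle\psi^0,\eta_e^\dagger(\zeta_e\psi^0-2\psi^1)\rangle+O\!\left(\epsilon\|\psi\|\mathcal N(\psi)+\|\psi\|^2/N\right). \tag{24}
$$

By (20), the left side is $2\,{\rm Re}\langle\Theta\psi,[H,S^\dagger]\Theta\psi\rangle$ up to $O(1/N)$. The commutator is diagonal in the sectors up to $O(\epsilon)$. So (21) allows us to replace $\Theta\psi$ by $\Pi\Theta\psi$ at a cost $O(1/N)$. Equation (23) then gives the displayed sum.

It remains to treat $W$. Attaching a link changes $\nu$ by $2-2m$, so only contacts with $m=1$ occur in $\Pi W\Pi$. Each such term has the form $O(\epsilon)\hat P_eg_\Sigma$. Moving $\hat P_e$ through $S$ or $S^\dagger$ produces a bounded operator acting on $\psi^0$ or $\psi^1$, or else the factor $\hat P_ec_s^\dagger=O(\epsilon)$. The terms with $W^\dagger$ are complex conjugates of terms of this kind. This proves (24).

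The term containing $\psi^1$ has no definite sign, but the Schrödinger equation controls it. Only the two magnons meeting at $e$ fail to commute with $\hat P_e$, and $c_s\hat P_e=O(\epsilon)$. Hence
$$
\hat P_e\hat H(1-\hat P_e)=-\zeta_e^\dagger\hat P_ec_s+O(\epsilon).
$$
Let $E_0$ be the centre of $I_2$, and $w=4\xi+2(J-2)$ its half-width. The last identity becomes
$$
\zeta_e^\dagger\psi^1=\hat P_e(\hat H-E_0)\psi^0-\big((H-E_0)\psi\big)^0+O(\epsilon)\|\psi\|.
$$
At a contact, (16) and (17) give $\|\zeta_e^\dagger\phi\|\ge(\xi-1)\|\phi\|$, $\|\eta_e\|\le m\xi$ and ${\rm Re}\,\eta_e^\dagger\zeta_e\ge m\xi(\xi-1)$. With $y=(H-E_0)/\Lambda$, for any $\Lambda>0$, we obtain
$$
(\xi-1)\|\psi^1\|\le w\|\psi^0\|+\Lambda\|(y\psi)^0\|+C\epsilon\|\psi\|. \tag{25}
$$

Now assume (3), which is the condition $(\xi-1)^2>4w$. Choose $\Lambda\in(w,2w]$ such that
$$
\delta\equiv\xi\left[\xi-1-\frac{2(w+\Lambda)}{\xi-1}\right]>0,
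$$
taking $\Lambda=2w$ whenever possible. Let $I$ have centre $E_0$ and half-width $(w+\Lambda)/2$. By (19), it contains $I_2$ in its interior and is separated from the other even bands. Also $\|y\|<1$ on $\mathcal E$. The averaged current is
$$
G=\sum_{k\ge0}F_kVF_k,\qquad F_k=\sqrt{1-y^2}\;y^k,\qquad\sum_kF_k^2=1.
$$

Apply (24) and (25) to $\psi_k=F_k\psi$, noting that $y\psi_k=\psi_{k+1}$, and sum over $k$. At each contact, $\sum_k\|\psi_k^0\|\|\psi_{k+1}^0\|\le\sum_k\|\psi_k^0\|^2$. The main terms therefore total at least $2\delta\mathcal Q^2$, where $\mathcal Q^2=\sum_k\sum'\|\psi_k^0\|^2$. By Cauchy–Schwarz, the errors total at most $C\epsilon\|\psi\|\mathcal Q+C\|\psi\|^2/N$. Completing the square gives our central inequality,
$$
\frac d{dt}\langle G\rangle\ge\delta\sum_k\sum{}'\|\psi_k^0\|^2-\frac CN\|\psi\|^2. \tag{26}
$$
The positive term has absorbed every correction of order $N^{-1/2}$.

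The averaging changes the current only by a total derivative. Indeed, multiply the matrix elements $Q_{EE'}$ of any operator on $\mathcal E$ by a smooth kernel $\rho(E,E')$ with $\rho(E,E)=1$. The result is $Q+i[H,K]$, where $K_{EE'}=-iQ_{EE'}(\rho-1)/(E-E')$. Expanding this smooth quotient in an absolutely convergent double Fourier series gives $\|K\|\le C_\rho\|Q\|$.

For $G$ the kernel is $\sqrt{(1-y^2)(1-y'^2)}/(1-yy')$. Hence $G=V+i[H,K]$ with $K$ bounded uniformly in $N$. When $\Lambda=2w$ we have $\|y\|\le3/4$, $\|V\|\le4\xi$ and $\Lambda\ge8\xi$, so $K$ is bounded uniformly in $\xi$ too. For $\|\psi\|\le1$, (26) now implies
$$
\bar V(t)\ge\bar V(t_1)-\frac{4\|K\|}{t_1}-\frac{Ct}N,\qquad t\ge t_1>0. \tag{27}
$$
A current established at early times thus persists to times of order $N$.

To see that there is a current, project $|{\rm i}\rangle$ onto $\mathcal E$, which changes it by $O(\epsilon)$. This vector is real in the monomial basis and $G$ is imaginary, so $\langle G\rangle_0=0$. Up to $O(\epsilon)$, each permutation of $\iota$ is fixed by $\hat P_eg_\Sigma\Theta$ for some contact. Consequently
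$$
|\langle{\rm i}|\phi\rangle|\le C\Big(\sum{}'\|\phi^0\|^2\Big)^{1/2}+C\epsilon\|\phi\|.
$$
For $\phi=F_0\psi(t)$ and $t\le1/\Lambda$, the left side is at least $\sqrt{1-\|y\|^2}\cos1-o(1)$. So (26) gives $\langle G\rangle_t\ge\gamma-Ct/N$ for $t\ge1/\Lambda$, with $\gamma>0$. Integrating and using (22) proves (4) under condition (3).

For $J=2$ no restriction on the size is needed. Let $I$ be a compact interval in $E>8$, so that it avoids $I_0$. Each balanced sector with $\nu=2$ has a single contact, with $m=2$, and therefore $\Pi W\Pi\approx0$. By (10) and (17), the two $\beta$'s agree up to $O(\epsilon)$ in such a sector, as do the two $c$'s. Thus
$$
\hat H=2(\beta-c)^\dagger(\beta-c)+O(\epsilon),\qquad S=2c^\dagger\beta+O(\epsilon). \tag{28}
$$
Since $\hat P_ec^\dagger=O(\epsilon)$, equation (23) becomes $[\hat H,S^\dagger]g_\Sigma\approx\hat P_eg_\Sigma\big(2H+O(\epsilon)\big)$.

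In this case take $G=iH^{-1/2}\Theta S\Theta H^{1/2}+{\rm h.c.}$ on $\mathcal E$. Put $\phi=H^{1/2}\psi$, with $\|\psi\|\le1$. The steps that gave (24) now give
$$
\frac d{dt}\langle G\rangle=\sum{}'\left(4\|\phi^0\|^2+O(\epsilon)\|\phi^0\|\right)+O(1/N)\ge-\frac CN.
$$
The kernels $(E/E')^{\pm1/2}$ equal one on the diagonal, so (27) holds again.

It remains to find $\bar V(t_1)$ at fixed $t_1$ as $N\to\infty$. For bounded $n$, the eigenvalues of $X_s$ off the giant are $1+O(1/N)$, so $cc^\dagger\to1$. Moreover $S^\dagger|{\rm i}\rangle=0$. Thus $\mathsf s=S/2\xi$ acts in the limit as the unilateral shift on the orthonormal vectors $\mathsf s^k|{\rm i}\rangle$. By (28), $H$ acts as $2(\xi-\mathsf s)(\xi-\mathsf s^\dagger)$. Polynomial approximation extends this to continuous functions of $H$.

This is the one-site chain solved in [7,8], here with $\xi>1$. Its eigenfunctions are $\sin(k+1)\theta-\xi^{-1}\sin k\theta$, for $0<\theta<\pi$. The energy and the spectral measure of the site $k=0$ are
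$$
E=2(1+\xi^2-2\xi\cos\theta),\qquad d\mu=\frac2\pi\frac{\xi^2\sin^2\theta\,d\theta}{1+\xi^2-2\xi\cos\theta}. \tag{29}
$$
The measure has total mass one, so there is no bound state. At late times only outgoing waves remain, with velocity $v=dE/d\theta=4\xi\sin\theta$.

Choose $\varphi$ supported in $I$, with $0\le\varphi\le1$ and with both $\varphi$ and $\tilde\varphi=\sqrt{1-\varphi^2}$ smooth. Because $[H,n]$ is bounded,
$$
n=\varphi(H)n\varphi(H)+\tilde\varphi(H)n\tilde\varphi(H)+O(1)\ge\varphi(H)n\varphi(H)-C.
$$
Apply (22) and (27) to $\varphi(H)|{\rm i}\rangle$, with $t_1$ large and fixed. The slope obtained can be made arbitrarily close to $\int_{E>8}v\,d\mu$. This is positive for every $\xi>1$, since $2(\xi+1)^2>8$. That completes the proof of (4). For $\xi>3$ the whole band lies above $8$, and we have $\Gamma_-\ge\int v\,d\mu$.

For the matching upper bound, take a unit vector in the sectors (28) with mean energy $E$, and put $z=2\langle\beta^\dagger(\beta-c)\rangle$. Cauchy–Schwarz gives $|z|^2\le2\xi^2E$, and $\|c\|\le1$ gives $2\,{\rm Re}\,z\ge E+2\xi^2-2$. Hence
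$$
\langle i(S-S^\dagger)\rangle^2=4({\rm Im}\,z)^2\le8\xi^2E-(E+2\xi^2-2)^2=v(E)^2.
$$
Now take a smooth partition $\sum_l\varphi_l^2=1$ with narrow supports. The kernel $\sum_l\varphi_l(E)\varphi_l(E')$ changes $\bar V(t)$ by $O(1/t)$. For $t=o(N)$, the bound above applies up to $o(1)$ to each $\varphi_l(H)\psi(t)$, whose squared norm tends to $\int\varphi_l^2d\mu$. Refining the partition gives $\Gamma_+\le\int v\,d\mu$. Finally,
$$
\int v\,d\mu=\frac{8\xi^3}\pi\int_{-1}^1\frac{(1-q^2)\,dq}{1+\xi^2-2\xi q},
$$
which equals (5). Its expansion at large $\xi$ gives (6) for $J=2$.

For $J\ge3$ and large $\xi$, the two ends of the string act independently. Split $S=S_++S_-$ and $V=V_++V_-$ according to the type of the slot $s$. In a balanced sector with $\nu=2$, each $S_\pm$ has exactly one term. The two commute, and $[S_+^\dagger,S_-]$ is proportional to $\hat P_e$, where $e$ joins the free slots of the stretched magnons.

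This projector is $O(\epsilon)$ on the normalized vectors $S_+^kS_-^l\iota$. For $k+l>0$ this follows from $\hat P_ec_s^\dagger=O(\epsilon)$. For $k=l=0$ it holds because $e=\{1^-,J^+\}$ shares just one slot with the contracted link $\{1^-,2^+\}$. So as $N\to\infty$, the operators $S_\pm/\xi$ act on $|{\rm i}\rangle$ as two independent unilateral shifts.

In these sectors $\hat H=2x-S-S^\dagger+O(J)$, uniformly in $\xi$. Up to time $t_1=\tau/\xi$, the last term changes the state by $O(J\tau/\xi)$. A free half-line chain with unit hopping, started at its end, has asymptotic mean velocity
$$
\int_0^\pi2\sin\theta\cdot\frac2\pi\sin^2\theta\,d\theta=\frac{16}{3\pi}.
$$
Insert this in (27), and let $N\to\infty$, then $\xi\to\infty$, then $\tau\to\infty$. Since $K$ is bounded uniformly in $\xi$, we get $\liminf\Gamma_-/\xi\ge32/3\pi$.

For the upper bound we show that each end nearly conserves its own energy. Let $U_\pm$ be the compression of $\Theta(S_\pm+S_\pm^\dagger)\Theta$ to $\mathcal E$. Let $C_0$ denote constants that are also independent of large $\xi$. The derivation of (24) applies to $U_\pm$, with $-{\rm Im}$ in place of ${\rm Re}$ and a single $\beta$ in place of $\eta_e$. The leading term $\beta^\dagger\eta_e$ is Hermitian up to $O(\epsilon)$ by (17), so it drops out. For unit $\psi\in\mathcal E$ this leaves
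$$
|\langle\psi,[H,U_\pm]\psi\rangle|\le C_0\xi\,\mathcal N(\psi)^2+C/N.
$$
Next integrate (26) for the vector $(1-y^2)^{-1/2}\psi$. Using $\|G\|\le4\xi$, $\delta\ge\xi^2/2$ and (25), we obtain $\int_0^t\mathcal N^2dt'\le C_0/\xi+Ct/N$. Therefore
$$
\|e^{iHt}U_\pm e^{-iHt}-U_\pm\|\le C_0+Ct/N.
$$

The compressed $S_\pm$ has norm at most $\xi$, so $U_\pm^2+V_\pm^2\le4\xi^2$ and $V_\pm\le(4\xi^2-U_\pm^2)^{1/2}$. Positive operators satisfy $\|\sqrt B-\sqrt{B'}\|\le\|B-B'\|^{1/2}$. For $t=o(N)$ it follows that
$$
\langle V_\pm\rangle_t\le\langle{\rm i}|(4\xi^2-U_\pm^2)^{1/2}|{\rm i}\rangle+C_0\sqrt\xi.
$$
By the shift representation, the distribution of $U_\pm$ in $|{\rm i}\rangle$ tends to the semicircle on $[-2\xi,2\xi]$. The first term therefore tends to $16\xi/3\pi$. Adding the two ends and using (22) proves (6).

Let us collect what this means for the cosmology. *An excited giant graviton universe contracts macroscopically, and a large one does so at a rate independent of the excitation $J$.* Global AdS time is $t_{\rm AdS}=8\pi^2Rt/g_{YM}^2N$, and $a^2=R^2(p-n)/N$. For $a\gg R$ and $1\ll t\ll N$, equation (6) thus gives the mean contraction speed
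$$
\frac{da}{dt_{\rm AdS}}=-\frac{2g_{YM}^2}{3\pi^3},
$$
which does not depend on the size either. By (4), a finite fraction of the volume is lost in a time of order $R/g_{YM}^2$. Throughout, the probability of the final state proposed in [4] remains $O(1/N)$.

Three questions remain open. Our dynamics includes all genera but only one loop. It is exact as $g_{YM}\to0$ at fixed $N$ and $t$, and we make no claim at strong coupling. For $J\ge3$ we have proved (4) only under condition (3), which is sufficient and need not be optimal. Lastly, our bounds stop at a finite multiple of $N$. They determine neither the form taken by the lost charge nor whether the universe eventually dissolves completely, as suggested in [4].

---

[1] J. M. Maldacena, hep-th/9711200.

[2] M. T. Grisaru, R. C. Myers and Ø. Tafjord, hep-th/0008015; A. Hashimoto, S. Hirano and N. Itzhaki, hep-th/0008016.

[3] D. Youm, Phys. Rev. D **63**, 085010 (2001).

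[4] A. Hamilton and J. Murugan, arXiv:0806.3273.

[5] S. Corley, A. Jevicki and S. Ramgoolam, hep-th/0111222.

[6] R. de Mello Koch, J. Smolic and M. Smolic, hep-th/0701066.

[7] D. Berenstein, D. H. Correa and S. E. Vázquez, hep-th/0604123.

[8] D. H. Correa and G. A. Silva, hep-th/0608128.

[9] R. de Mello Koch, J. Smolic and M. Smolic, hep-th/0701067.

[10] R. de Mello Koch, N. H. Tahiridimbisoa and C. Mathwin, arXiv:1506.05224. For related classical strings see D. Berenstein and A. Holguin, arXiv:2006.08649.

[11] R. de Mello Koch, M. Dessein, D. Giataganas and C. Mathwin, arXiv:1108.2761.

[12] C. R. Putnam, *Commutation Properties of Hilbert Space Operators and Related Topics* (Springer, 1967); T. Kato, Studia Math. **31**, 535 (1968).

[13] N. Beisert, C. Kristjansen and M. Staudacher, hep-th/0303060. For slots of one type, operators like $A_s$ and $A_s^\dagger$ appear as Cherednik algebra generators in D. Calaque, B. Enriquez and P. Etingof, math/0702670.

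[14] R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. VII.2.
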